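\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbb P}

\begin{document}
\begin{center}
\textbf{\Large The Torelli type theorem for pluricanonical pseudonorms\\ holds for $m\geq n+2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $M$ be a smooth complex projective variety of general type and of dimension $n\geq2$. A form $\eta\in H^0(M,mK_M)$, written locally as $g\,(dz_1\wedge\dots\wedge dz_n)^{\otimes m}$, defines a measure $\langle\eta\rangle$ with density $|g|^{2/m}$. Its total mass $\langle\langle\eta\rangle\rangle$ is the \emph{pseudonorm} of $\eta$. Birational maps induce linear isometries for the pseudonorms. Extending Royden's theorem on curves \cite{Roy}, Chi and Yau \cite{CY} proved a converse: if $M$ and $M'$ have smooth minimal models and $m$ is suitably large, then every linear isometry is induced by a birational map, up to a constant of modulus one. They take $m\geq75$ for surfaces, and large multiples of $2(n+2)!$ in general. This paper asks how small $m$ can be.

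Chi \cite{Chi} later gave explicit bounds for canonically polarized manifolds. Antonakoudis observed that Rudin's equimeasurability theorem gives the conclusion whenever both $m$-canonical maps are birational (see \cite{Yau,Chi2}). The best bounds we have found in the literature arise in this way. They are $m\geq5$ for $n=2$ \cite{Bom} and for $n=3$ \cite{CCZ}. In general, Han's theorem on separation of points \cite{Han} gives $m\geq C_0n+O(\sqrt n)$ with $C_0=1.776\ldots$. Our results are as follows.\smallskip

{\bf 1.~The Torelli type theorem for $m\geq n+2$.} The theorem holds for every $m\geq n+2$, for all varieties whose canonical model has Cartier canonical divisor (Theorem \ref{main}). This class contains the one in \cite[Theorems 4.1--4.3]{CY}. For even $n$ this goes beyond what birationality can give, since the $(n+2)$-canonical map need not be birational.

{\bf 2.~The degree of the $(n+2)$-canonical map.} The main step is to show that this map has degree at most two (Theorem \ref{degree}). Two points with the same image turn out to lie on a unique curve of canonical degree one. The general such curve is hyperelliptic, and a rigidity property of these curves rules out a third point.

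{\bf 3.~Sharpness.} For surfaces the theorem holds for all $m\geq3$ (Theorem \ref{surfaces}). In every dimension it fails for $m=2\lceil n/2\rceil$, even for canonically polarized manifolds (Theorem \ref{sharp}). So the optimal bound is $3$ for $n=2$, and $n+2$ for every odd $n\geq3$. For even $n\geq4$ it is $n+1$ or $n+2$, and we have not been able to decide which.\smallskip

Section {\bf 2} is preparatory. It adapts OpenAI's proof of Fujita's freeness conjecture \cite{OAI}. The exponential functional, the existence of its minimizers and the use of the Brunn--Minkowski inequality to locate their centres all come from that work. It treats one point on a smooth variety, whereas we need two points on a singular one, so we give the proofs. Bases adapted to two valuations are used as in \cite{AZ}, and the summation formula for multiplier ideals as in \cite{XZ}. Section {\bf 3} studies the fibres of the $(n+2)$-canonical map, and the pseudonorms return in {\bf 4}.

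\section{Valuations on $H^0(X,kK_X)$ and their asymptotic properties}

In {\bf 2} and {\bf 3}, $X$ is a projective variety of dimension $n\geq2$ with canonical singularities, and $L=K_X$ is ample and Cartier. Pullbacks of $L$ are also written $L$. We put $R_k=H^0(X,kL)$ and $N_k=\dim R_k$, and write $\varphi_m$ for the map given by $R_m$.

\subsection{The concave transform and critical points}

All valuations are quasi-monomial, and $A(v)$ denotes the log discrepancy. We say that $v$ \emph{passes through} $x$ if its closed centre contains $x$. A basis of $R_k$ is \emph{adapted} to $v$ if each subspace $\{v\geq\lambda\}$ is spanned by part of it. Any two valuations have a common adapted basis.

Let $\ord_x$ be the $\mathfrak m_x$-adic order. By the Izumi inequality for klt points \cite{Li}, there are constants $C_x,C'_x$ such that
\begin{equation}\label{izumi}
v(s)\leq C_xA(v)\ord_x(s)\leq C'_xA(v)k
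\end{equation}
for all $v$ through $x$ and all nonzero $s\in R_k$.

Take coordinates $z_1,\dots,z_n$ at a smooth point. Among the monomials of least degree in $s$, select the one with the largest exponent of $z_n$, then of $z_{n-1}$, and so on. Call its exponent $\nu(s)$. We use the following standard facts \cite{KK,BC,WN}.

The set $\Delta_k=\frac1k\nu(R_k\setminus0)$ has $N_k$ elements. The closure $\Delta$ of $\bigcup_k\Delta_k$ is a convex body of volume $L^n/n!$. For large $k$, $\Delta_k$ contains all points of $\frac1k\mathbf Z^n$ in any given compact subset of the interior $\Delta^\circ$. For a valuation $v$ and $u\in\Delta_k$, put
\[
g_k(u)=\max\{v(s)/k\mid s\in R_k,\ \nu(s)=ku\}.
\]
Sections attaining these maxima form a basis adapted to $v$. On $\Delta^\circ$ the $g_k$ converge locally uniformly to a bounded concave function $G_v$, and $g_k\leq G_v$. The distribution of the values of $G_v$ does not depend on the point or on the coordinates. We write $S(v)$ for the mean of $G_v$.

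Let $\Sigma=\{u\geq0,\ |u|\leq1\}$ be the standard simplex, where $|u|=\sum u_i$. Its vertices are $0,\mathbf e_1,\dots,\mathbf e_n$.

\begin{defi}
Let $\delta(x)$ be the infimum of $A(v)/S(v)$ over the nontrivial valuations through $x$. The point $x$ is \emph{critical} if $\delta(x)=n+1$.
\end{defi}

\begin{lemma}\label{critical}
We have $\delta(x)\leq n+1$. If $x$ is critical, then $x$ is smooth, $L^n=1$, and $\Delta=\Sigma$ for all coordinates at $x$.
\end{lemma}

\begin{proof}
If $x$ is smooth, then $A(\ord_x)=n$, and $S(\ord_x)$ is the mean of $|u|$ on a body $\Delta\subset\mathbf R^n_{\geq0}$ of volume at least $1/n!$. This mean is at least $n/(n+1)$, with equality only for $\Delta=\Sigma$.

If $x$ is singular, its normalized volume is less than $n^n$ \cite{LX}. So some divisorial $v$ with centre $x$ has $A(v)^n\vol(v)<n^n$. The condition $v(s)\geq\lambda k$ has codimension at most $\vol(v)(\lambda k)^n/n!+o(k^n)$ in $R_k$. Hence $S(v)\geq\frac n{n+1}\vol(v)^{-1/n}>A(v)/(n+1)$.
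\end{proof}

\begin{lemma}\label{nadel}
Let $D=\sum c_i\dv(s_i)$ with $s_i\in R_k$, $c_i\geq0$ and $k\sum c_i<m-1$. Suppose that $(X,D)$ is log canonical at $x$, and that $A(v)=v(D)$ for some $v$ with centre $\{x\}$. Then some element of $R_m$ is nonzero at $x$. If $v'$ is a valuation not through $x$ with $A(v')\leq v'(D)$, this element can be chosen to vanish on the centre of $v'$.
\end{lemma}

\begin{proof}
Let $I$ be the ideal of the union of the centres. For small $\epsilon>0$, the multiplier ideal $\mathcal J$ of $(X,(1-\epsilon)D,I^{\sqrt\epsilon})$ vanishes on these centres, and $x$ is an isolated point of its zero scheme. Nadel vanishing \cite[9.4.17]{Laz} gives $H^1(X,mL\otimes\mathcal J)=0$.
\end{proof}

\subsection{The exponential functional}

Fix $t>0$. For a basis $\mathbf s=(s_i)$ of $R_k$, put
\[
H_k(v,\mathbf s)=\frac1{N_k}\sum_i\exp\Big(\frac{A(v)}t-\frac{v(s_i)}k\Big).
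\]
For given $v$ this is least when $\mathbf s$ is adapted to $v$. Let $h_k(x)$ be the infimum of $H_k$ over all bases and all $v$ through $x$. Let $H(v)$ be the mean of $\exp(A(v)/t-G_v)$ on $\Delta$, and let $h(x)$ be its infimum over all $v$ through $x$.

Let $P(x,\mathbf s)$ be the set of $(\alpha,\lambda)\in\mathbf R_{\geq0}\times\mathbf R_{\geq0}^{N_k}$ for which some $v$ through $x$ satisfies $A(v)\leq\alpha$ and $v(s_i)\geq\lambda_i$ for all $i$.

\begin{lemma}\label{functional}
For large $k$ the following hold.
\begin{enumerate}
\item[(i)] $P(x,\mathbf s)$ is a closed convex cone.
\item[(ii)] The infimum $h_k(x)$ is attained.
\item[(iii)] If $Z$ is an irreducible subvariety containing $x$, then $h_k(z)\geq h_k(x)$ for very general $z\in Z$.
\end{enumerate}
Moreover $h_k(x)\to h(x)>0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Since $L$ is ample, the sections with $\ord_x s>k/(2tC_x)$ have codimension at least $\kappa N_k$, for a fixed $\kappa>0$. So by \eqref{izumi}, for $v$ through $x$,
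\begin{equation}\label{coercive}
H_k(v,\mathbf s)\geq\kappa\exp(A(v)/2t).
\end{equation}

(i) Retracting $v$ to a fixed log resolution of $\sum\dv(s_i)$ preserves the $v(s_i)$, does not increase $A$, and can only enlarge the centre. Hence $P(x,\mathbf s)$ is a finite union of closed polyhedral cones.

For rational $\lambda\neq0$, let $\mathfrak a_\lambda$ be generated locally by the $s_i^{q/\lambda_i}$ with $\lambda_i>0$, where $q$ is sufficiently divisible. Then
\begin{equation}\label{lctP}
(\alpha,\lambda)\in P(x,\mathbf s)\iff\lct_x(\mathfrak a_\lambda)\leq\alpha/q.
\end{equation}
Let $v,v'$ pass through $x$. Put $\alpha=A(v)+A(v')$, and take rational $\lambda\ne0$ with $\lambda_i\leq v(s_i)+v'(s_i)$. By the summation formula \cite{Tak,JM}, $\mathcal J(\mathfrak a_\lambda^{\alpha/q})$ is the sum of the ideals $\mathcal J(D)$, where $D=\sum c_i\lambda_i^{-1}\dv(s_i)$, $c_i\geq0$ and $\sum c_i=\alpha$. Each such $D$ has $v(D)+v'(D)\geq A(v)+A(v')$, so it is not klt at $x$. Thus $(\alpha,\lambda)\in P(x,\mathbf s)$, and convexity follows by closedness.

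(ii) Log canonical thresholds are lower semicontinuous in families \cite{Amb}. So for rational $(\alpha,\lambda)$, condition \eqref{lctP} is Zariski closed in $(x,\mathbf s)$. If the $\lambda_i$ are in decreasing order, the condition is preserved by Gram--Schmidt orthonormalization of $\mathbf s$ for a fixed hermitian product.

We may therefore take a minimizing sequence whose bases converge to a basis $\mathbf s$. By \eqref{coercive} and \eqref{izumi}, we may assume that the vectors $(A(v),v(s_i))$ converge too. Rational approximation shows that their limit lies in $P(x,\mathbf s)$.

(iii) For rational $(\alpha,\lambda)$, consider the set of $z$ such that $(\alpha,\lambda)\in P(z,\mathbf s)$ for some $\mathbf s$. By the above it is constructible and compact, hence Zariski closed. Every $z$ with $h_k(z)<h_k(x)$ lies in one of these countably many sets which does not contain $x$.

Finally, $H_k(v,\mathbf s)\to H(v)$ for fixed $v$ and adapted bases, so $\limsup h_k(x)\leq h(x)$. For minimizers $v_k$, the numbers $A(v_k)$ are bounded by \eqref{coercive}. The concave functions $G_{v_k}$ are then uniformly bounded, hence equicontinuous on compact subsets of $\Delta^\circ$. Since $g_k\leq G_{v_k}$, comparison with Riemann sums gives $h_k(x)\geq H(v_k)-o(1)$. The limit is at least $\kappa$.
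\end{proof}

\subsection{The centre of a minimizer}

\begin{lemma}\label{centre}
Let $m\geq n+2$ and $\delta(x)<m-1$. If $t<m-1$ is close enough to $m-1$, then for all large $k$ every valuation attaining $h_k(x)$ has centre $\{x\}$.
\end{lemma}

\begin{proof}
Choose $t_0<m-1$ and $v_0$ through $x$ with $A(v_0)<t_0S(v_0)$. Testing with a small multiple of $v_0$ shows that $h(x)$ is bounded away from $1$ for $t\in[t_0,m-1]$. By \eqref{izumi}, $H_k\geq\exp(-C_x'A(v))$. So there is $a_0>0$, independent of $t$, such that minimizers satisfy $a:=A(v)/t\geq a_0$ for large $k$. Since $m-1\geq n+1$, for $t$ close to $m-1$ we can fix $\theta<1$ with
\begin{equation}\label{choice}
t\theta\int_0^1\tau^n\exp((1-\tau)a_0)\,d\tau>1.
\end{equation}

Suppose that for arbitrarily large $k$ some minimizer $v$ has a centre $Z$ of dimension $d\geq1$. Note that $d<n$, since $a>0$. Write $v$ as a monomial valuation on a log resolution. Take a very general point of its centre there, with image $z\in Z$. Choose coordinates $(y_1,\dots,y_{n-d},u_1,\dots,u_d)$ at this point such that the coordinates of positive weight are among the $y_i$, while the $u_i$ come from $X$ and restrict to coordinates on $Z$. Trivialize $L$ near $z$.

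Order the monomials $y^\beta u^\gamma$ by $v(y^\beta)$, then by $|\gamma|$, then lexicographically. Let $\Gamma_j(\beta)$ be the set of $\gamma$ such that $y^\beta u^\gamma$ is the least monomial of an element of $R_j$. One section for each least monomial gives a basis of $R_j$ adapted to $v$. Put
\[
w_\beta=\exp(-v(y^\beta)/k),\qquad\Phi_j=\sum_\beta w_\beta\,|\Gamma_j(\beta)|.
\]
Testing $h_j(x)$ with $(j/k)v$ gives
\begin{equation}\label{Phi}
\Phi_j\geq N_jh_j(x)\exp(-ja/k),\quad\text{with equality for }j=k.
\end{equation}

By Lemma \ref{functional}(iii), $v$ also attains $h_k(z)$. Give each $u_i$ a small weight $\epsilon>0$. This raises $A(v)$ by $d\epsilon$ and the value of each basis element by $\epsilon|\gamma|$. Differentiating at $\epsilon=0$, we obtain
\begin{equation}\label{upper}
\sum_\beta w_\beta\sum_{\gamma\in\Gamma_k(\beta)}|\gamma|\leq\frac{dk}t\,\Phi_k.
\end{equation}

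We now bound the same sum from below. Let $k_0L$ be very ample. In the corresponding embedding $Z$ has degree at least $k_0^d$, and it projects birationally to a hypersurface of the same degree in $\PP^{d+1}$. The number $|\Gamma_j(0)|$ is the rank of the restriction of $R_j$ to $Z$. So, for large $l$,
\[
|\Gamma_{lk_0}(0)|\geq\binom{l+d+1}{d+1}-\binom{l+d+1-k_0^d}{d+1}\sim\frac{(lk_0)^d}{d!}.
\]
Also $\Gamma_{nk_0}(0)\supset\{0,1\}^d$. Hence there is $b=(l+n)k_0$, independent of $k$ and $Z$, such that $Q=\Gamma_{lk_0}(0)$ satisfies
\[
d!\,|Q|\geq(\theta b)^d,\qquad Q+\{0,1\}^d\subset\Gamma_b(0).
\]

Fix $\beta$ and put $\rho_j=(d!\,|\Gamma_j(\beta)|)^{1/d}$. Apply the Brunn--Minkowski inequality to $\Gamma_j(\beta)+[0,1]^d$ and $Q+[0,1]^d$. It gives $\rho_{j+b}\geq\rho_j+\theta b$ whenever $\rho_j>0$. Among subsets of $\mathbf R^d_{\geq0}$ of given volume, a simplex $\{|u|\leq\rho\}$ minimizes the integral of $|u|$. Therefore
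\[
\sum_{\gamma\in\Gamma_k(\beta)}(|\gamma|+d)\geq\frac{d\,\rho_k^{d+1}}{(d+1)!}
\geq d\theta b\sum_{i\geq1}\frac{(\rho_k-i\theta b)_+^d}{d!}
\geq d\theta b\sum_{i\geq1}|\Gamma_{k-ib}(\beta)|.
\]
Multiply by $w_\beta$, sum over $\beta$, and use \eqref{upper}:
\[
\frac1t+\frac1k\geq\theta\,\frac bk\sum_{i\geq1}\frac{\Phi_{k-ib}}{\Phi_k}.
\]
By \eqref{Phi} and the convergence of $h_j(x)$, letting $k\to\infty$ contradicts \eqref{choice}.
\end{proof}

\subsection{Points with the same image}

\begin{prop}\label{separate}
Let $m\geq n+2$. Then $|mL|$ has no base points. Suppose that $x\neq y$ and $\varphi_m(x)=\varphi_m(y)$. Then $m=n+2$ and both points are critical, so that $L^n=1$. Moreover, for any coordinates at $x$, the function $G_{\ord_y}$ on $\Sigma$ is affine, with value $0$ at one vertex and $1$ at the others.
\end{prop}

\begin{proof}
First let $\delta(x)<m-1$. Take $t$ and $k$ as in Lemma \ref{centre}, a minimizer $v$ at $x$, and any basis $\mathbf s$ adapted to $v$. Let $w_i$ be proportional to $\exp(-v(s_i)/k)$, with $\sum w_i=1$, and put
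\[
D=\frac tk\sum w_i\dv(s_i).
\]
Let $v''$ pass through $x$. By Lemma \ref{functional}(i), we may add $\epsilon(A(v''),v''(s_i))$ to $(A(v),v(s_i))$ and stay in $P(x,\mathbf s)$. Minimality then gives $A(v'')\geq v''(D)$. Rescaling $v$ gives $A(v)=v(D)$. By Lemma \ref{nadel}, $x$ is not a base point.

Suppose that also $\delta(y)<m-1$. Choose $t$ and $k$ to suit both points, and let $v'$ be a minimizer at $y$. By symmetry we may assume $h_k(y)\leq h_k(x)$. Take $\mathbf s$ adapted to both $v$ and $v'$. Jensen's inequality gives
\[
1\geq\frac{H_k(v',\mathbf s)}{H_k(v,\mathbf s)}
=\sum w_i\exp\Big(\frac{A(v')-A(v)}t-\frac{v'(s_i)-v(s_i)}k\Big)
\geq\exp\frac{A(v')-v'(D)}t.
\]
So Lemma \ref{nadel} separates $x$ from $y$.

There remains the case where $m=n+2$ and one of the points, say $x$, is critical. Take a rational $c\in(n,n+1)$ and put $u=(1/c,\dots,1/c)\in\Sigma^\circ$. For large divisible $k$ there is $s\in R_k$ with $\nu(s)=ku$. The divisor $D=\frac ck\dv(s)$ has multiplicity $n$ at $x$. It is log canonical at $x$, by degeneration to the monomial $z^{ku}$. So $x$ is not a base point.

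Let $\bar u$ be the barycentre of $\Sigma$, and let $v'$ pass through $y$. Suppose that $(n+1)G_{v'}(\bar u)>A(v')$. Taking $c$ near $n+1$, $k$ large and $v'(s)=kg_k(u)$, we get $v'(D)>A(v')$. Then $v'$ does not pass through $x$, and Lemma \ref{nadel} separates the points. Hence $\varphi_m(x)=\varphi_m(y)$ forces
\[
A(v')\geq(n+1)G_{v'}(\bar u)\geq(n+1)S(v'),
\]
the second inequality by concavity. So $y$ is critical.

For $v'=\ord_y$ equality holds throughout, so $G_{v'}$ is affine. It has the same distribution as $|u|$ on $\Sigma$. Its values at the vertices therefore lie in $[0,1]$, include $0$, and add up to $n$.
\end{proof}

\section{Identifying the Fibres of the Map $\varphi_{n+2}$}

Now let $m=n+2$. Let $f:X\to Y$ be the finite morphism onto the normalization of $\varphi_m(X)$. A \emph{line} is an irreducible curve $C$ with $L\cdot C=1$. Its normalization is written $\bar C$.\smallskip

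\noindent{\bf Question:} Can a general fibre of $f$ contain three points $x_1,x_2,x_3$?\smallskip

\noindent{\bf Idea:} Any two of them lie on a line $C_{ij}$. When $x_1$ moves along $C_{13}$, the pointed curve $(\bar C_{13},x_1)$ varies in moduli. We shall see that $(\bar C_{23},x_2)$ does not vary, and yet that the two pointed curves are isomorphic.

\subsection{The line through two points}

Let $W\to X$ be a resolution, and let $E$ be an effective divisor on $W$ with $L-aE$ big for $0\leq a<1$. Let $Z\subset W$ be an irreducible subvariety which is not in the augmented base locus $\mathbf B_+(L-aE)$ for small $a>0$. Call $Z$ \emph{fixed} if it lies in the stable base locus $\mathbf B(L-aE)$ for some rational $a\in(0,1)$.

The asymptotic order $o_Z(a)=\ord_Z\|L-aE\|$ is convex and nondecreasing in $a$. It is positive exactly when $Z\subset\mathbf B_-(L-aE)$ \cite[Theorem B]{ELMNP}. Since $\mathbf B(D+D')\subset\mathbf B_-(D)\cup\mathbf B_+(D')$, we have
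\begin{equation}\label{fixed}
Z\text{ is fixed}\iff\lim_{a\to1}o_Z(a)>0.
\end{equation}

\begin{lemma}\label{vertex}
Suppose that, over a neighbourhood of a smooth point $x$, $W$ is the blow-up of $\{z_1=\dots=z_p=0\}$ and $E$ is its exceptional divisor. Let $q$ be the point over $x$ given by the $z_j$-axis, where $j\leq p$. If there are $s_k\in R_k$ with $\nu(s_k)/k\to\mathbf e_j$ and $\dv(s_k)\geq(k-o(k))E$, then $q$ is not fixed.
\end{lemma}

\begin{proof}
In the standard chart at $q$, distinct monomials stay distinct, and $z^{\nu(s_k)}$ has degree $k+o(k)$. So $o_q(a)\leq1-a$, and \eqref{fixed} applies.
\end{proof}

\begin{lemma}\label{line}
Let $x\neq y$ and $f(x)=f(y)$. There is exactly one line $C=C(x,y)$ through $x$ and $y$, and it is smooth at both points. It has the following properties.
\begin{enumerate}
\item[(i)] For rational $a\in(0,1)$ and sufficiently divisible $k$, the sections $s\in R_k$ with $\ord_Cs\geq ak$ have no common zero in $X_{\rm reg}\setminus C$.
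\item[(ii)] Their terms of order $ak$ along $C$ have no common zero on the projectivized normal space at a general point of $C$.
\item[(iii)] For every $k$ and every nonzero $s\in R_k$, the leading form of $s$ at $x$ has multiplicity at least $\ord_xs+\ord_ys-k$ at the tangent direction of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1.} Both points are critical. Apply Lemma \ref{vertex} to the exceptional divisor $E_x$ of the blow-up of $x$. Since $\Delta=\Sigma$ in all coordinates, no point of $E_x$ is fixed. So $L-E_x$ is nef, and every line through $x$ is smooth there. The same holds for $y$.

Now take $E=E_x+E_y$, on a resolution which is an isomorphism over $X^\circ=X_{\rm reg}\setminus\{x,y\}$. By Proposition \ref{separate}, in any coordinates at $x$ and for all $j$ with at most one exception, there are $s_k\in R_k$ with
\begin{equation}\label{sections}
\nu(s_k)/k\to\mathbf e_j,\qquad\ord_x(s_k)/k\to1,\qquad\ord_y(s_k)/k\to1.
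\end{equation}
In particular $L-aE$ is big for $a<1$. Any two points of $E_x$ are coordinate directions in suitable coordinates. So by Lemma \ref{vertex}, at most one point of $E_x$ is fixed.

\emph{Step 2.} Let $a<1$ be rational and close to $1$, and let $k$ be sufficiently divisible. Let $\mathfrak b\subset\mathcal O_X$ be the base ideal of the elements of $R_k$ of order at least $ak$ at $x$ and $y$. By Step 1, its zero set has dimension at most one at $x$. Put
\[
c=n-1+3n(1-a)<n,\qquad\beta=n-ac.
\]
Then $c+2\beta<n+1$.

We claim that $\mathfrak b^{c/k}$ fails to be klt along some curve $C_a$ through $x$. Otherwise the non-klt locus of $\mathfrak b^{c/k}\mathfrak m_x^\beta\mathfrak m_y^\beta$ contains $y$ and has $x$ as an isolated point. As $L-E_x$ and $L-E_y$ are nef and $c+2\beta<n+1$, Nadel vanishing would then separate $x$ from $y$.

\emph{Step 3.} Let $Z$ run over the irreducible components of the zero set of $\mathfrak b$, and let $e_Z$ be the Samuel multiplicity of $\mathfrak b$ along $Z$. Then
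\begin{equation}\label{bezout}
\sum_Z\frac{e_Z}{k^{\operatorname{codim}Z}}\,(L^{\dim Z}\cdot Z)\leq L^n=1.
\end{equation}
To see this, cut successively by $n$ general members of the linear system, setting aside at each stage the components inside the base locus. The total degree with respect to $kL$ is preserved, and $Z$ is set aside with coefficient $e_Z$.

Restrict $\mathfrak b$ to a general slice transverse to $C_a$. Let $e_0,\dots,e_{n-1}$ be its mixed multiplicities with the maximal ideal, so that $e_0=1$, $e_1=\ord_{C_a}\mathfrak b$ and $e_{n-1}=e_{C_a}$. The Demailly--Pham inequality \cite{DP} says that its log canonical threshold is at least $\sum e_{j-1}/e_j$. With Step 2 and \eqref{bezout} we get
\[
\sum_{j=1}^{n-1}\frac{ke_{j-1}}{e_j}\leq c,\qquad\prod_{j=1}^{n-1}\frac{ke_{j-1}}{e_j}\geq L\cdot C_a\geq1.
\]
As $a\to1$ we have $c\to n-1$. By the inequality of arithmetic and geometric means, all these ratios tend to $1$, uniformly in $k$. So $C_a$ is a line for $a$ near $1$, we have $\ord_{C_a}\mathfrak b/k\to1$, and the term of $C_a$ in \eqref{bezout} tends to $1$.

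Let $Z$ be maximal among the fixed subvarieties meeting $X^\circ$, regarded as subvarieties of $X$. By \eqref{fixed}, for $a$ near $1$ it occurs in \eqref{bezout}, with a term bounded away from $0$. Hence $Z=C_a$. So there is only one such $Z$. It is a line $C$ through $x$, and by symmetry through $y$, and $o_C(a)\to1$. This proves (i). Any line through $x$ and $y$ lies in the base locus once $a>1/2$, so $C$ is the only one.

\emph{Step 4.} Choose coordinates at $x$ in which $C$ is the $z_n$-axis. Sections satisfying \eqref{sections} have $\ord_C(s_k)/k\to1$, which is impossible for $j=n$. So $G_{\ord_y}=1-u_n$, and \eqref{sections} holds for $j=1$.

The $z_1$-axis may represent any normal direction to $C$ at $x$. Apply Lemma \ref{vertex} to the divisor given by blowing up $C$. No point over $x$ is fixed, and (ii) follows.

The inequality $g_k\leq G_{\ord_y}$ reads $\ord_ys\leq k-\nu_n(s)$. It extends to exponents on the boundary of $\Sigma$, by multiplying high powers of $s$ by a fixed section with interior exponent. By our choice of $\nu$, the multiplicity in (iii) equals $\ord_xs-\nu_n(s)$. This proves (iii).
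\end{proof}

\subsection{The general line}

Fix a countable algebraically closed subfield $k_X\subset\C$ over which $X$ and $f$ are defined. A point of a variety defined over $k_X$ is \emph{generic} if it lies on no proper subvariety defined over $k_X$.

\begin{lemma}\label{hyper}
Let $x$ be generic, let $y\neq x$ lie in the same fibre, and put $C=C(x,y)$. Then $C$ is defined over an algebraically closed field $k_C\supset k_X$ over which $x$ is not rational. The curve $\bar C$ is hyperelliptic of genus $g\geq2$. The map $f|_{\bar C}$ has degree two onto its image and is invariant under the hyperelliptic involution $\iota$. In particular $y=\iota x$, and $C$ contains no third point of the fibre.
\end{lemma}

\begin{proof}
The pair $(x,y)$ is a generic point of an $n$-dimensional component $\Gamma$ of $X\times_YX$. By uniqueness, $(x,y)\mapsto C(x,y)$ is a dominant rational map from $\Gamma$ to a subvariety $\mathcal T$ of the Chow variety. The curves of $\mathcal T$ cover a variety of general type, so $g\geq2$.

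\emph{Step 1: $\dim\mathcal T\leq n-1$.} Map $\bar C$ to a fixed resolution of $X$, and let $N$ be its normal sheaf modulo torsion. The terms of order $ak$ in Lemma \ref{line}(ii) are global sections of $\operatorname{Sym}^{ak}N^*\otimes kL$. One of them is nonzero on the maximal destabilizing subbundle of $N$. Symmetric powers of semistable bundles are semistable, so $\mu_{\max}(N)\leq1/a$. Letting $a\to1$ gives $\mu_{\max}(N)\leq1$.

If a nonzero section of $N$ vanishes at $p$, then $\mathcal O(p)$ is a Jordan--H\"older factor of the slope one part of $N$. This happens for only finitely many $p$. Hence $h^0(N)\leq n-1$. At a general point of $\mathcal T$ the tangent space injects into $H^0(N)$, so $\dim\mathcal T\leq n-1$.

Take for $k_C$ the algebraic closure of the field generated over $k_X$ by the Chow point of $C$. Comparing transcendence degrees, $x$ is not rational over $k_C$. It follows that $f|_C$ is not birational onto its image.

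\emph{Step 2: lifting sections from $\bar C$.} Choose $a$ with $c=(n-1)/a<n$. Take a log resolution $W$ of the base ideal of the sections in Lemma \ref{line}(i), and write this ideal as $\mathcal O_W(-kD)$. Then $L-D$ is nef. By Lemma \ref{line}(ii), we may assume that over the general point of $C$ the resolution is the blow-up of $C$, with exceptional divisor $E$, and that $D=aE$ there. Let $\pi:E\to\bar C$ be the projection, and put
\[
\Lambda=K_W+\lceil nL-cD\rceil,\qquad\mathcal A=\pi_*\mathcal O_E(\Lambda+E).
\]
In the expression $\Lambda+E+L=mL+K_{W/X}-\lfloor cD\rfloor+E$, the coefficient of $E$ is zero. The other positive coefficients are on exceptional divisors. So $\mathcal A$ is a line bundle, and sections of $\Lambda+E+L$ are elements of $R_m$.

The divisor $nL-cD=(n-c)L+c(L-D)$ is nef and big, both on $W$ and on $E$. Kawamata--Viehweg vanishing on $E$ gives $H^1(\bar C,\mathcal A\otimes P)=0$ for every $P$ of degree zero. Hence $\deg\mathcal A\geq2g-1$. On $W$ it gives $H^1(\Lambda+L)=0$, so every section of $\mathcal A\otimes L$ lifts to $R_m$.

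Thus, up to a fixed divisor, the restriction of $|mL|$ to $\bar C$ contains a complete linear series of degree at least $2g$. Such a series is either birational or defines the hyperelliptic double cover. Since $f|_C$ is not birational, the lemma follows.
\end{proof}

\subsection{Three points in a fibre}

For distinct points $x,y$ of any fibre of $f$, let $\phi(x,y)$ be the isomorphism class of the pointed curve $(\bar C(x,y),x)$. On generic fibres, $\phi(x,y)=\phi(y,x)$ by Lemma \ref{hyper}.

Let $x_1,x_2,x_3$ be distinct points of a generic fibre, and put $C=C(x_1,x_2)$. Let $B$ be the normalization of the component of $\bar C\times_YX$ through $(x_1,x_3)$, and let $d$ be the degree of $B\to\bar C$. For $b\in B$ over $(p,z)$, let $x_1(b),x_2(b),x_3(b)\in X$ be the images of $p,\iota p,z$. Exchanging $x_1$ and $x_2$ gives the same curve $B$.

\begin{lemma}\label{rigid}
We have $\phi(x_1(b),x_3(b))=\phi(x_1,x_3)$ for every $b$ with $x_1(b)\neq x_3(b)$. There are at most $3d-1$ points $b$ with $x_1(b)=x_3(b)$.
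\end{lemma}

\begin{proof}
Let $S\to B$ be a smooth projective model over $k_C$ of the family of lines $C(x_1(b),x_3(b))$, with its map $\mu:S\to X$. The fibre over $(x_1,x_3)$ is $F=\bar C(x_1,x_3)$. The points $x_1(b)$ and $x_3(b)$ define sections $B_1$ and $B_3$, which are exchanged by the hyperelliptic involution $\iota$ of the fibres.

\emph{Step 1: the pointed family is constant.} We have $\mu(B_1)=C$ and $x_3\notin C$. So by Lemma \ref{line}(i), $L-B_1$ is pseudoeffective on $S$. It has degree zero on $F$. By Zariski decomposition and the Hodge index theorem, it is numerically equivalent to a vertical $\mathbf Q$-divisor. By Lemma \ref{hyper}, $mL|_F$ is pulled back from $F/\iota$. So $2L-B_1-B_3$ is numerically vertical too, and hence so is $B_1-B_3$.

It follows that $l(x_1-\iota x_1)$ lies in the image $J$ of $\operatorname{Pic}^0(S)\to\operatorname{Pic}^0(F)$, for some $l>0$. Every abelian subvariety of $\operatorname{Pic}^0(F)$ is defined over $k_{C(x_1,x_3)}$, and $x_1$ is not rational over this field. Hence $l(p-\iota p)\in J$ for all $p\in F$. These classes generate $\operatorname{Pic}^0(F)$, so $q(S)\geq g(B)+g(F)$. By Beauville's lemma \cite{Bea}, a fibration with $g(F)\geq2$ satisfying this inequality is birationally a product.

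We now view $\mu$ as a rational map $F\times B\dashrightarrow X$. There $B_1$ and $B_3$ are the graphs of maps $\gamma$ and $\iota\gamma$ from $B$ to $F$, and
\[
0=(B_1-B_3)^2=2(2-2g(F))\deg\gamma-2B_1\cdot B_3.
\]
So $\gamma$ is constant. Its value $p_0$ is not a Weierstrass point, because $x_1\neq x_3$.

\emph{Step 2: special fibres.} After resolving $\mu$, every fibre has degree one for $L$, and each point of indeterminacy contributes at least one to this degree. So $F_b=F\times\{b\}$ contains at most one such point. Since $f$ is finite and $f\mu\iota=f\mu$, the set of these points is $\iota$-invariant. They are therefore Weierstrass points, and $\mu$ is defined along $B_1$ and $B_3$.

If $x_1(b)\neq x_3(b)$, then $F_b$ is not contracted. So it maps birationally onto a line through these two points, which must be $C(x_1(b),x_3(b))$. Hence $\phi(x_1(b),x_3(b))$ is the class of $(F,p_0)$.

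\emph{Step 3: counting.} The pushforward of $L$ to $F\times B$ is numerically $B_1+dF$, since its degree on $B_1$ is $d$. Its self-intersection is $2d$. Each point of indeterminacy lowers this number by a positive integer, and $L^2>0$ on $S$. So there are at most $2d-1$ points of indeterminacy.

Suppose that $F_b$ contains none of them and that $x_1(b)=x_3(b)=z$. Then $F_b$ maps birationally onto a line $C'$. A general point of $C'$ is not alone in its fibre of $f$, so it is smooth on $X$. If $C'\neq C$, Lemma \ref{line}(i) gives $s\in R_k$ with $\ord_Cs\geq ak$ and $s|_{C'}\neq0$. On $F_b$ this section has $k$ zeros. It vanishes to order at least $ak$ at $p_0$. By \eqref{izumi}, it vanishes to order at least $\ord_zs\geq ak/((n-1)C_z)$ at $\iota p_0$. This is impossible for $a$ near $1$, so $C'=C$.

Finally, take $s$ with $\ord_Cs\geq ak$ and $\mu^*s\neq0$. It vanishes to order at least $ak$ along every fibre mapping onto $C$, and it has $dk$ zeros on a general curve $\{p\}\times B$. Letting $a\to1$, there are at most $d$ such fibres.
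\end{proof}

\begin{theorem}\label{degree}
The morphism $\varphi_{n+2}$ has degree at most two onto its image.
\end{theorem}

\begin{proof}
Suppose that $f$ has degree $r\geq3$. Then $L^n=1$. Let $U$ be a small analytic neighbourhood of a generic point $o\in Y$, and let $x_1,\dots,x_r:U\to X$ be the sheets of $f$. For $i\neq j$, the curves $f(C(x_i,x_j))$ are the leaves of a foliation $\mathcal F_{ij}$ of $U$, namely the fibres of the map to the Chow variety. Put $\phi_{ij}=\phi(x_i,x_j)$. This is a holomorphic map from $U$ to a moduli space of pointed curves, and $\phi_{ij}=\phi_{ji}$.

By Lemma \ref{rigid}, $\phi_{ij}$ is constant along $\mathcal F_{il}$ for $l\neq i,j$. It is not constant along $\mathcal F_{ij}$, since a curve of genus at least two has finitely many automorphisms. So for each $i$, the $r-1$ directions $\mathcal F_{ij}$ at $o$ are linearly independent.

We claim that there are only $r-1$ directions $\mathcal F_{ij}$ in all. Choose coordinates at $o$ whose first $r-1$ axes have the directions $\mathcal F_{1j}$. For $k$ divisible by $m$, let $V_k\subset R_k$ be the space of sections pulled back from $Y$. Then
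\[
\dim V_k=\frac{k^n}{r\,n!}+o(k^n).
\]
An element of $V_k$ of order $l$ at $o$ has order $l$ at every $x_i(o)$. By Lemma \ref{line}(iii), its leading form has multiplicity at least $2l-k$ at every direction $\mathcal F_{ij}$.

At the $r-1$ axes, this condition allows exactly the monomials $z^\alpha$ with $\alpha_1,\dots,\alpha_{r-1}\leq k-|\alpha|$. By symmetry, their number over all degrees $l$ is $k^n/(r\,n!)+o(k^n)$. When $0<r(2l-k)\leq l$, any $r$ distinct points of multiplicity $2l-k$ impose independent conditions on forms of degree $l$. So one further direction would lower the count by a positive multiple of $k^n$, below $\dim V_k$. This proves the claim.

Thus $\mathcal F_{12}$ and some $\mathcal F_{3j}$ have the same direction at $o$. Since $o$ is generic, the two foliations coincide, and $f(C(x_1,x_2))=f(C(x_3,x_j))$. So in Lemma \ref{rigid} the point $x_3(b)$ moves on $C(x_3,x_j)$. As $f$ has degree two on this line, $d\leq2$. Hence $x_1(b)=x_3(b)$ for at most five points $b$.

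The curve $\bar C(x_1,x_2)$ has at least six Weierstrass points. So some $b$ satisfies $x_1(b)=x_2(b)\neq x_3(b)$. Applying Lemma \ref{rigid} twice, we find
\[
\phi(x_1,x_3)=\phi(x_1(b),x_3(b))=\phi(x_2(b),x_3(b))=\phi(x_2,x_3).
\]
This holds at every generic point of $U$, so $\phi_{13}=\phi_{23}$. But $\phi_{23}$ is constant along $\mathcal F_{13}$ and $\phi_{13}$ is not.
\end{proof}

\section{Birational Equivalence from Isometries of Pluricanonical Spaces}

The first part of the next lemma is Antonakoudis's application of Rudin's theorem.

\begin{lemma}\label{rudin}
Let $M,M'$ be smooth projective $n$-folds, let $m\geq2$, and let $T:H^0(M,mK_M)\to H^0(M',mK_{M'})$ be a bijective linear isometry of nonzero spaces. Then $T$ identifies the closures of the two $m$-canonical images with one variety $Y$.

Suppose that both maps to $Y$ are generically finite of degree at most two. Fix a nonzero rational $n$-form $\omega$ on $Y$, and write $\eta=g\,\omega^m$ and $T\eta=g'\omega^m$ for $\eta\neq0$. Then $g^2$ and $g'^2$ lie in $\C(Y)$, and their ratio is constant. Every birational map $\psi:M'\dashrightarrow M$ over $Y$ satisfies $\psi^*=cT$ with $|c|=1$.
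\end{lemma}

\begin{proof}
Rudin's theorem \cite{Rud} concerns finite measures $\mu,\mu'$ and finitely many functions $f_i\in L^p(\mu)$, $f_i'\in L^p(\mu')$, where $p>0$ is not an even integer. It says that if
\[
\int\Big|1+\sum c_if_i\Big|^pd\mu=\int\Big|1+\sum c_if'_i\Big|^pd\mu'\quad\text{for all }c_i\in\C,
\]
then $(f_i)_*\mu=(f'_i)_*\mu'$.

Complete $\eta$ to a basis $\eta,\eta_1,\eta_2,\dots$. Take $p=2/m$, $\mu=\langle\eta\rangle$, $\mu'=\langle T\eta\rangle$, $f_i=\eta_i/\eta$ and $f_i'=T\eta_i/T\eta$. The two image measures have the same support, which gives the first assertion.

The covering involution of a map of degree two acts trivially on $Y$, hence by a sign on the $m$-canonical forms. So $g^2,g'^2\in\C(Y)$. If $r,r'$ are the two degrees, equality of the image measures reads $r|g|^{2/m}=r'|g'|^{2/m}$. A rational function of constant modulus is constant, so $g'^2/g^2$ is constant.

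For $\psi$ as stated we get $\psi^*\eta=cT\eta$ for a constant $c$. Since $\psi^*f_i=f_i'$, it follows that $\psi^*=cT$. Both maps are isometries, so $|c|=1$.
\end{proof}

If $M$ has a smooth or Gorenstein minimal model, the base point free theorem shows that its canonical model has Cartier canonical divisor. This applies in particular under the hypotheses of \cite[Theorem 4.1]{CY}. We can now prove the main theorem.

\begin{theorem}\label{main}
Let $M$ and $M'$ be smooth complex projective varieties of general type and of dimension $n\geq2$, whose canonical models $X$ and $X'$ have Cartier canonical divisors. Let $m\geq n+2$, and let
\[
T:\big(H^0(M,mK_M),\langle\langle\ \rangle\rangle\big)\to\big(H^0(M',mK_{M'}),\langle\langle\ \rangle\rangle\big)
\]
be a bijective linear isometry. Then $\psi^*=cT$ for some birational map $\psi:M'\dashrightarrow M$ and some $c\in\C$ with $|c|=1$.

The map $\psi$ is unique unless the $m$-canonical map has degree two. In that case $m=n+2$, $n$ is even, $K_X^n=1$, and there are exactly two such maps.
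\end{theorem}

\begin{proof}
Let $Y$ be the normalization of the common image. By Proposition \ref{separate} and Theorem \ref{degree}, we have finite morphisms $f:X\to Y$ and $f':X'\to Y$ of degree at most two. If $f$ has degree one, the image has degree $m^nK_X^n\geq m^n$. If $f$ has degree two, then $m=n+2$ and $K_X^n=1$. The image then has degree $m^n/2$, so $n$ is even. The same holds for $f'$, and hence $\deg f=\deg f'$.

Any $\psi$ with $\psi^*=cT$ commutes with the maps to $Y$. By Lemma \ref{rudin}, it remains to show that $\C(X)\simeq\C(X')$ over $\C(Y)$ when both degrees are two.

Let $P$ be a prime divisor on $Y$, and choose $\eta$ whose hyperplane does not contain the image of $P$. The form $g^2\omega^{2m}$ on $Y$ pulls back to $\eta^2$, which has order zero over $P$. So its order along $P$ is $-m$ if $f$ is branched along $P$, and $0$ otherwise. Since $g'^2/g^2$ is constant, $f$ and $f'$ have the same branch divisor.

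Suppose that the two quadratic extensions are different, and let $\widetilde X$ be the normalization of $Y$ in their compositum. Then $X=\widetilde X/\tau$ and $X'=\widetilde X/\tau'$ for distinct commuting involutions $\tau,\tau'$. Both quotient maps are \'etale in codimension one, because the branch divisors agree. So $\widetilde X$ has canonical singularities \cite[5.20]{KM}, the divisor $K_{\widetilde X}$ is ample and Cartier, and $K_{\widetilde X}^n=2$.

Put $V=H^0(\widetilde X,mK_{\widetilde X})$. Then $V^\tau=H^0(X,mK_X)$ and $V^{\tau'}=H^0(X',mK_{X'})$. On $\widetilde X$ the forms $\eta$ and $T\eta$ have proportional squares, so they are proportional. Hence $V^\tau=V^{\tau'}$. Two commuting linear involutions with the same fixed space are equal, so $\tau\tau'$ acts trivially on $V$. But $K_{\widetilde X}^n=2$, so the $m$-canonical map of $\widetilde X$ is injective by Proposition \ref{separate}. This is a contradiction.
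\end{proof}

For surfaces, one more value of $m$ can be reached.

\begin{theorem}\label{surfaces}
Let $M$ and $M'$ be smooth projective surfaces of general type, and let $m\geq3$. For every bijective linear isometry $T:H^0(M,mK_M)\to H^0(M',mK_{M'})$, there is a birational map $\psi:M'\dashrightarrow M$ with $\psi^*=cT$ and $|c|=1$.
\end{theorem}

\begin{proof}
By Theorem \ref{main} we may take $m=3$. The tricanonical map is birational unless the minimal model has $(K^2,p_g)=(1,2)$ or $(2,3)$. In these cases the canonical model is, respectively,
\[
z^2=f_{10}(x_0,x_1,y)\ \text{ in }\PP(1,1,2,5),\qquad z^2=f_8(x_0,x_1,x_2)\ \text{ in }\PP(1,1,1,4),
\]
with $K=\mathcal O(1)$; see \cite{Bom,Hor} and \cite[Chapter VII]{BHPV}. The tricanonical map then has degree two, and its involution $z\mapsto-z$ acts on $H^0(3K)$ by $-1$.

So in every case, with the notation of Lemma \ref{rudin}, $\C(M)=\C(Y)(g)$ and $\C(M')=\C(Y)(g')$. These fields are isomorphic over $\C(Y)$, because $g'^2/g^2$ is constant.
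\end{proof}

The bounds of Theorem \ref{surfaces}, and of Theorem \ref{main} for odd $n$, cannot be lowered.

\begin{theorem}\label{sharp}
For every $n\geq2$ there are $n$-dimensional projective manifolds $M$ and $M'$ with ample canonical bundles which are not birational, but whose $m$-canonical spaces are linearly isometric for every even $m\leq2\lceil n/2\rceil$.
\end{theorem}

\begin{proof}
Let $Z$ be the $(n-1)$-dimensional hypersurface
\begin{align*}
z^2&=x_1^{2n+2}+\dots+x_n^{2n+2}&&\text{in }\PP(1^n,n+1)&&\text{if $n$ is even,}\\
z^2&=x_1^{2n+4}+\dots+x_{n-1}^{2n+4}+y^{n+2}&&\text{in }\PP(1^{n-1},2,n+2)&&\text{if $n$ is odd.}
\end{align*}
It is smooth, it avoids the singular points of the ambient space, and $K_Z=\mathcal O(1)$. Forms of degree $m\leq2\lceil n/2\rceil$ do not involve $z$. By the residue formula, the involution $\sigma:z\mapsto-z$ acts on $H^0(Z,mK_Z)$ by $(-1)^m$ for these $m$.

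Let $\widetilde D\to D$ be a connected \'etale double cover of a curve of genus $g\geq2$, with involution $\tau$. Let $M$ and $M'$ be the quotients of $Z\times\widetilde D$ by the free involutions $(1,\tau)$ and $(\sigma,\tau)$. For even $m\leq2\lceil n/2\rceil$, these involutions act in the same way on $m$-canonical forms. So $H^0(M,mK_M)$ and $H^0(M',mK_{M'})$ pull back to the same space, and both pseudonorms are half the pseudonorm upstairs.

On the other hand, $\sigma$ acts by $-1$ on $H^0(Z,K_Z)\neq0$. Hence $p_g(M)=g\,p_g(Z)$, while $p_g(M')=(g-1)\,p_g(Z)$.
\end{proof}

\begin{rema}
Degree two occurs in Theorem \ref{main} for every even $n$. An example is the smooth hypersurface $z^2=\sum x_i^{2n+6}+y^{n+3}$ in $\PP(1^n,2,n+3)$.
\end{rema}

\begin{rema}
For even $n\geq4$ the value $m=n+1$ remains open. The construction of Theorem \ref{sharp} needs $m$ to be even. The method of {\bf 2} gives no sections of $(n+1)K_X$ at critical points.
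\end{rema}

\end{document}
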